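\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Vol}{\mathcal{V}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}

\begin{document}

\title{Ground state properties of a gas of Bose polarons through the resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the ground state energy of a Bose gas with a finite density of heavy impurities on both sides of the impurity-boson resonance. The condensate is described by the full Gross-Pitaevskii functional, for which we prove upper and lower bounds that are uniform in the volume. The energy follows from algebraic equations that contain the impurities only through their static structure factor. For a short-ranged potential the error is bounded by precisely the part of the three-point density correlation that earlier many-polaron theory neglected. The divergence predicted by that theory is absent. For impurities distributed as in a Fermi sea we obtain the polaron energy and its leading dependence on the impurity density at resonance, with a controlled remainder. For a lattice of impurities the bounds coincide in the zero-range limit, and we find the energy and the effective mass in closed form at every filling and scattering length.
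\end{abstract}

\maketitle

\section{Introduction}

A particle placed in a quantum medium distorts its surroundings, and the particle and the distortion together behave as a single object with a shifted energy and mass. This object, the polaron, goes back to Landau's work on electrons in ionic crystals \cite{Landau}. Its standard model is the Fr\"ohlich Hamiltonian, in which the coupling to the medium is linear \cite{Frohlich}. The variational method of Lee, Low and Pines \cite{LLP} attaches a coherent cloud of excitations to the particle. When many particles each carry such a cloud, the energy depends on their arrangement through the static structure factor \cite{Lemmens}, an idea that was later applied to impurity atoms in a condensate \cite{Casteels}.

Experiments with ultracold atoms can tune the impurity-boson scattering length $a$ through a resonance, and they do so at a non-negligible impurity density \cite{Hu,Jorgensen}. A linear coupling is then insufficient \cite{Christensen,Shchadilova}. Van Loon, Casteels and Tempere \cite{VanLoon} included the terms beyond the Fr\"ohlich model in the many-polaron theory. They found an energy per impurity proportional to $(a^{-1}-a_0^{-1})^{-1}$, with a resonance length $a_0$ fixed by the structure factor. Two questions remained. The derivation replaces a three-point density correlation by a product of structure factors, and the resulting error was not estimated. Moreover, the energy and the effective mass diverge at $a=a_0$, which left the state of the gas near resonance undetermined.

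For a single impurity it is now understood that the repulsion between the bosons removes the divergence \cite{Straley,Drescher,Schmidt}. Massignan, Yegovtsev and Gurarie solved the Gross-Pitaevskii (GP) equation analytically for one heavy resonant impurity \cite{MYG,YMG}, and this description agrees with quantum Monte Carlo calculations \cite{YAMG}. The effective mass and the interaction between two distant impurities are also known \cite{YG}. Less is established at finite density. Controlled results are expansions in $a$ \cite{Albus,Viverit,Levinsen} or in the impurity density \cite{YuPethick}, and a multiple-scattering treatment of a few static impurities retains the poles \cite{Panochko}. Resonant mixtures have been studied with variational wave functions and fixed-node Monte Carlo methods \cite{Yu,Bertaina,Foster}, which do not provide lower bounds on the energy. On the mathematical side, there are results for a single nonlinear point interaction \cite{Cacciapuoti} and for many linear ones \cite{Albeverio,Cafiero}. We know of no equation of state with a controlled error when the coupling is resonant and the polaron clouds overlap.

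In this paper we derive such an equation of state for heavy impurities, and so answer both questions in that limit. We bound the GP energy from above and from below for a general distribution of the impurities. The structure factor fixes the energy, and the neglected three-point correlation turns out to bound the error. The resonance length keeps its meaning as a shift of $a^{-1}$, but there is no pole. The bounds also cover densities at which the impurities reverse the sign of the boson chemical potential, so that no expansion around the impurity-free condensate is possible.

Section \ref{Theory} introduces the model and presents the bounds. Section \ref{Param} identifies the relevant regimes from experimental densities. In Sec.~\ref{Results} we evaluate the energy in these regimes and solve the impurity lattice, and Sec.~\ref{Conclusions} concludes. The proofs are given in the appendices.

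\section{Gas of resonant Bose polarons \label{Theory}}

Consider bosons of mass $m_B$ and $N_I$ impurities of mass $m_I$ in a periodic box of volume $\Vol$, with $n_I=N_I/\Vol$. In units $\hbar=2m_B=1$ the Hamiltonian is
\begin{align}
\hat H={}&\int \dd\bx\,\hat b^\dagger_{\bx}\left(-\nabla^2+V_X-\mu\right)\hat b_{\bx}
+\frac12\int \dd\bx\,\dd\bx'\,V_{BB}(\bx-\bx')\,
\hat b^\dagger_{\bx}\hat b^\dagger_{\bx'}\hat b_{\bx'}\hat b_{\bx}\nonumber\\
&+\sum_i\frac{\hat p_i^2}{2m_I}+U(X).
\label{Ham}
\end{align}
Here $X=\{\br_i\}$ denotes the impurity positions, $U$ is their direct potential energy and $V_X(\bx)=\sum_jV(\bx-\br_j)$. The index $i$ runs over the impurities in the box, while $j$ also includes their periodic images. For heavy impurities and a weak repulsion $g=8\pi a_{BB}$, the bosons are described by the functional
\begin{equation}
\Omega_X[\Phi]=\int \dd\bx\left[|\nabla\Phi|^2+(V_X-\mu)|\Phi|^2+\frac g2|\Phi|^4\right].
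\label{GP}
\end{equation}
All results below concern this functional. Appendix \ref{AppMicro} shows that it becomes exact for the Hamiltonian (\ref{Ham}) as $g\to0$.

As in Ref.~\cite{VanLoon} the state of the impurities is prescribed, and their own kinetic and potential energy is simply added to ours. We write $\langle\cdots\rangle$ for the average over their position distribution, and also over $i$ when that index appears. The field $\Phi$ is not restricted to any ansatz. The pressure of the bosons and their energy density at mean density $n_B$ are
\begin{equation}
P(\mu)=-\frac1\Vol\Big\langle\min_\Phi\Omega_X[\Phi]\Big\rangle,\qquad
\mathcal E(n_B)=\sup_\mu\left[\mu n_B-P(\mu)\right].
\label{Pdef}
\end{equation}

The potential $V$ is radial, vanishes for $r>R$, and satisfies $-v_0/R^2\le V\le0$. Let $u$ solve $(-\nabla^2+V)u=0$ with $u=1/r-1/a$ for $r\ge R$. This defines the scattering length $a$ of a boson on a fixed impurity. We work around the first resonance, meaning that $u$ has no node for $r\le R$ and that $|a|\ge2R$, with either sign of $a$. Define
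\begin{equation}
\sigma=-\frac{Vu}{4\pi},\qquad
\lambda=g\int_0^\infty\left(u+a^{-1}\right)^4r^2\,\dd r .
\label{lambda}
\end{equation}
The source $\sigma$ is non-negative with unit integral, and $u+a^{-1}$ is its convolution with $1/r$. The length $g/\lambda$ is of order $R$, and at $a^{-1}=0$ it is the range parameter of Ref.~\cite{MYG}.

Our trial field has the many-body Lee-Low-Pines form of identical clouds on a uniform background,
\begin{equation}
F(\bx)=\phi+c\Big[\sum_jw(\bx-\br_j)-\frac{4\pi n_I}{\kappa^2}\Big],\qquad
w=\sigma*Y,\qquad Y(r)=\frac{\ee^{-\kappa r}}{r}.
\label{Trial}
\end{equation}
Its spatial mean is $\phi$, while $c$ and $1/\kappa$ are the amplitude and the size of a cloud. The other clouds produce at impurity $i$ the field $cy_i$, where
\begin{equation}
y_i=\sum_{j\ne i}Y(r_{ij})-\frac{4\pi n_I}{\kappa^2},\qquad r_{ij}=|\br_i-\br_j| .
\end{equation}
We introduce $\rho_{\bk}=\sum_i\ee^{\mathrm i\bk\cdot\br_i}$ and the structure factor $S(\bk)=\langle\rho_{\bk}\rho_{-\bk}\rangle/N_I$ for $\bk\ne0$. The mean of $y_i$ defines the resonance length,
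\begin{equation}
a_0^{-1}(\kappa)=\kappa-\langle y_i\rangle
=4\pi\int\frac{\dd\bq}{(2\pi)^3}\left[\frac1{q^2}-\frac{S(\bq)}{q^2+\kappa^2}\right],
\label{a0}
\end{equation}
where the integral form holds in the thermodynamic limit. For $\kappa=\sqrt2/\xi$, with $\xi=(gn_B)^{-1/2}$ the healing length, this is the resonance length of Ref.~\cite{VanLoon} at $m_I\to\infty$. The variance of $y_i$ is
\begin{equation}
\Var y=\frac{(4\pi)^2}{N_I\Vol^2}\sum_{\bk,\bq\ne0}
\frac{\langle\rho_{\bq-\bk}\rho_{\bk}\rho_{-\bq}\rangle-N_IS(\bk)S(\bq)}
{(k^2+\kappa^2)(q^2+\kappa^2)} .
\label{Var}
\end{equation}
The numerator is exactly the quantity that is set to zero in Ref.~\cite{VanLoon}.

We can now state the main result. Let $\phi$, $c$ and $\kappa$ be any positive solution of
\begin{equation}
\kappa^2=3g\phi^2-\mu,\qquad
(g\phi^2-\mu)\phi=4\pi n_Ic,\qquad
\lambda c^2=\frac\phi c+a^{-1}-a_0^{-1}(\kappa),
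\label{SC}
\end{equation}
and put
\begin{equation}
P_0=\frac g2\phi^4+2\pi\lambda n_Ic^4,\qquad
\Lambda=\kappa+|a|^{-1}+\frac\phi c .
\label{P0}
\end{equation}
Suppose that the potential is short-ranged, $R\Lambda\le1/2$, and that for some constant $K$
\begin{equation}
n_I\le K\kappa^3,\qquad \langle s_i^4\rangle\le(K\kappa)^4,\qquad
s_i=\sum_{j\ne i}\frac{\ee^{-\kappa r_{ij}/4}}{r_{ij}} .
\label{Hyp}
\end{equation}
Then
\begin{equation}
-\varepsilon\;\le\;P-P_0\;\le\;\frac{2\pi n_I}{\lambda}\Var y+\varepsilon,\qquad
\varepsilon=C\,\frac{n_I\Lambda^2}{\lambda}\,R\Lambda\ln^2(\kappa R),
\label{Main}
\end{equation}
where $C$ depends only on $v_0$ and $K$. In particular $C$ does not depend on the volume, so the bounds hold in the thermodynamic limit. Near resonance $\lambda c^2$ is of order $\Lambda$, and $\varepsilon$ is smaller than the impurity term of $P_0$ by a factor $R\Lambda\ln^2(\kappa R)$.

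The left inequality in (\ref{Main}) follows from the energy of the trial field, which can be bounded without factorizing any correlation function. The right inequality limits what any other field can gain. It rests on a nonlinear form of Barta's inequality \cite{Barta}. For a positive function $G$, define $W=\mu-V_X+\nabla^2G/G$. An integration by parts gives
\begin{equation}
\Omega_X[\Phi]=\int\left[G^2\left|\nabla(\Phi/G)\right|^2-W|\Phi|^2+\frac g2|\Phi|^4\right]
\ge-\frac1{2g}\int W_+^2 ,
\label{Barta}
\end{equation}
with $W_+=\max(W,0)$. In Appendix \ref{AppBounds} we choose $G$ so that each impurity contributes, up to the remainder, at most the square of its local field to this integral. The variance arises on averaging that square.

To see the physical content of $P_0$, introduce
\begin{equation}
E_{\rm Pol}(n,\nu)=4\pi\min_{c>0}\left[\frac\lambda2c^4-\nu c^2-2c\sqrt n\right].
\label{EPol}
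\end{equation}
The bracket is jointly convex in $c^2$ and $n$, so $E_{\rm Pol}$ is convex in $n$. The last two equations of (\ref{SC}) are the stationarity conditions, at $n=\phi^2$ and fixed $\nu$, of
\begin{equation}
P_0=\max_n\left[\mu n-\frac g2n^2-n_IE_{\rm Pol}(n,\nu)\right],\qquad \nu=a^{-1}-a_0^{-1}(\kappa).
\label{Legendre}
\end{equation}
For $\nu=a^{-1}$ the minimum in (\ref{EPol}) reproduces the cubic equation found for one impurity in Ref.~\cite{YMG}. If the quartic term is dropped and $\nu<0$, one obtains $E_{\rm Pol}=4\pi n/\nu$, the result of Ref.~\cite{VanLoon}. That expression therefore requires $-\nu\gg\Lambda_B$, where $\Lambda_B=(\lambda n_B)^{1/3}$. At the position of its pole we have instead
\begin{equation}
E_{\rm Pol}(n_B,\nu)=-\frac{6\pi n_B}{\Lambda_B}
\left[1+\frac{2\nu}{3\Lambda_B}+O\!\left(\frac{\nu^2}{\Lambda_B^2}\right)\right].
\label{Expand}
\end{equation}

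The effective mass is defined, as in Ref.~\cite{VanLoon}, by the total momentum $N_Im^*\mathbf v$ when all impurities move with a small velocity $\mathbf v$. The bosons contribute through their normal density, so that
\begin{equation}
m^*=m_I+m_B\frac{n_B-n_s}{n_I},\qquad
n_s=\min_\Theta\frac1\Vol\int|\Phi|^2|\nabla\Theta|^2 .
\label{mass}
\end{equation}
Here $\Phi$ is the minimizer of (\ref{GP}), and $\Theta-x$ is periodic, with $x$ the coordinate along $\mathbf v$. This is the usual expression for the superfluid density $n_s$ of a nonuniform condensate \cite{Leggett}.

Condition (\ref{Hyp}) holds for lattices and for all distributions with a hard core. It also holds for the ideal Fermi sea, with $k_F=(6\pi^2n_I)^{1/3}$. Indeed, once one fermion is fixed at the origin, the others again form a Slater determinant. Their density $p(r)$ is at most $n_I$ and vanishes as $r^2$ at the origin. By Hadamard's inequality their $m$-point densities are at most the products of $p$. This makes $\langle s_i^4\rangle$ finite, and for $m=2$ it gives
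\begin{equation}
\Var y\le n_I\int Y^2=\frac{2\pi n_I}{\kappa}.
\label{VarF}
\end{equation}
For the Fermi sea $S=3q/4k_F-q^3/16k_F^3$ below $2k_F$ and $S=1$ above. With $z=\kappa/2k_F$, Eq.~(\ref{a0}) becomes
\begin{equation}
a_0^{-1}=\frac{4k_F}{\pi}\left[\frac38-\frac{z^2}{4}+z\arctan z
+\frac{z^2(3+z^2)}{4}\ln\left(1+z^{-2}\right)\right].
\label{a0F}
\end{equation}

\section{Experimental parameters \label{Param}}

At resonance $\phi/c\approx\Lambda_B$, and the second equation of (\ref{SC}) gives
\begin{equation}
\mu\approx gn_B\left(1-4\pi n_I\xi^2/\Lambda_B\right).
\end{equation}
There are thus two regimes. For $4\pi n_I\xi^2/\Lambda_B\ll1$ the clouds are screened by the boson repulsion over the healing length. In the opposite case $\mu$ is negative, and the impurities themselves set the screening length.

For orientation we take the parameters collected in Ref.~\cite{VanLoon} and assume an illustrative range $g/\lambda=3\,$nm. The JILA experiment \cite{Hu} has $n_B=1.8\times10^{14}\,\mathrm{cm}^{-3}$, $n_I=2\times10^{12}\,\mathrm{cm}^{-3}$ and $a_{BB}=100\,a_{\rm Bohr}$. This gives $\xi\approx0.2\,\mu$m, $\Lambda_B\approx20\,\mu\mathrm m^{-1}$ and $4\pi n_I\xi^2/\Lambda_B\approx0.05$. The Aarhus experiment \cite{Jorgensen} has $n_B=2.3\times10^{14}\,\mathrm{cm}^{-3}$, $n_I\approx0.1\,n_B$ and $a_{BB}=9\,a_{\rm Bohr}$, from which $\xi\approx0.6\,\mu$m, $\Lambda_B\approx10\,\mu\mathrm m^{-1}$ and $4\pi n_I\xi^2/\Lambda_B\approx10$. Both regimes therefore occur at densities that have already been reached. The impurities in these experiments are not heavy, and we make no quantitative comparison. Our limit corresponds to a large mass ratio, or to impurities pinned by a species-selective potential.

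\section{Results \label{Results}}

We now let the range become small and convert (\ref{Main}) into statements about $\mathcal E(n_B)$. The function $\mu n_B-P(\mu)$ is concave. It is therefore enough to control $P$ on an interval around the maximum, at whose ends this function has dropped by more than the error.

We begin with $\mu>0$. The small parameter is $\delta=g/(\lambda\xi)\sim R/\xi$, so that $\Lambda_B=\delta^{-1/3}/\xi$. We keep the impurity distribution fixed in units of $\xi$, and let $|a|^{-1}$ be at most of order $\Lambda_B$. This window includes the pole of Ref.~\cite{VanLoon} and a wide region on both sides of it.

By continuity, Eqs.~(\ref{SC}) have a solution with $c$ of order $\sqrt{n_B}/\Lambda_B$. On an interval of $\mu$ around $gn_B$ with relative width of order $\delta^{1/3}$, it satisfies $\kappa\xi=\sqrt2+O(\delta^{1/3})$. Since $\partial_\nu E_{\rm Pol}=-4\pi c^2$, replacing $\kappa$ by $\sqrt2/\xi$ in (\ref{Legendre}) changes $P_0$ by $O(n_In_B\xi\delta)$. The variance term is of the same order, and $\varepsilon$ is larger only by $\ln^2\delta$. The drop at the ends of the interval is of order $gn_B^2\delta^{2/3}$, which exceeds these errors. Inverting the Legendre transform (\ref{Legendre}) gives
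\begin{equation}
\mathcal E=\frac g2n_B^2+n_IE_{\rm Pol}\big(n_B,\,a^{-1}-a_0^{-1}\big)
+O\!\left(n_In_B\xi\,\delta\ln^2\delta\right),
\label{E1}
\end{equation}
with $a_0$ evaluated at $\kappa=\sqrt2/\xi$. In particular, at $a^{-1}=0$,
\begin{equation}
\frac{\mathcal E-gn_B^2/2}{n_I}
=-2\pi n_B\xi\left[3\delta^{1/3}-\frac{2\xi}{a_0}\,\delta^{2/3}+O(\delta\ln^2\delta)\right].
\label{E1u}
\end{equation}
The term containing the structure factor is parametrically larger than the error, for every fixed value of $n_I\xi^3$.

Equation (\ref{E1u}) can be checked in two ways. For $n_I\to0$ we have $\xi/a_0=\sqrt2$, and we recover the first two terms of the single-impurity energy of Refs.~\cite{MYG,YMG}. The next term found there is proportional to $\delta\ln\delta$, so our remainder is optimal up to one logarithm. To first order in the density, (\ref{a0F}) gives $a_0^{-1}=\kappa+4\pi n_I/\kappa^2$. The added energy per impurity is then $n_I(\partial_nE_{\rm Pol})^2/2g$, which is the known thermodynamic form of the induced interaction between fermionic quasiparticles \cite{YuPethick}.

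We turn to $\mu<0$, and let $R\to0$ at fixed $\lambda$, $a$, $\mu$ and impurity distribution. Then $g\to0$, $\varepsilon\to0$ and $\kappa^2\to-\mu$. The repulsion survives only close to the impurities, through $\lambda$. Whenever the bracket below is positive, Eqs.~(\ref{SC}) have a solution for small $R$, and in the limit
\begin{equation}
P_0=\frac{2\pi n_I}{\lambda}\left[a^{-1}-a_0^{-1}(\kappa)+\frac{4\pi n_I}{\kappa^2}\right]^2,\qquad
0\le P-P_0\le\frac{2\pi n_I}{\lambda}\Var y .
\label{Dense}
\end{equation}

For the Fermi sea these bounds fix the energy when $k_F\ll\Lambda_B$, again with $|a|^{-1}$ at most of order $\Lambda_B$. The maximum in (\ref{Pdef}) then lies at $\kappa^2$ of order $n_I/\Lambda_B$, where $\lambda c^2$ is of order $\Lambda_B$. Because $0\le S\le1$, Eq.~(\ref{a0}) shows that $a_0^{-1}(\kappa)$ differs from $a_0^{-1}(0)=3k_F/2\pi$ by at most $\kappa$. This changes $P_0$ by $O(n_Ic^2\kappa)$, and by (\ref{VarF}) the variance term is of the same order. Relative to $n_IE_{\rm Pol}\sim n_Ic^2\Lambda_B$, both errors are of order $\kappa/\Lambda_B\sim(k_F/\Lambda_B)^{3/2}$. Hence
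\begin{equation}
\frac{\mathcal E}{n_I}=E_{\rm Pol}\!\left(n_B,\,a^{-1}-\frac{3k_F}{2\pi}\right)
\left[1+O\!\left((k_F/\Lambda_B)^{3/2}\right)\right].
\label{E2}
\end{equation}
At $a^{-1}=0$ this reads
\begin{equation}
\frac{\mathcal E}{n_I}=-\frac{6\pi n_B}{\Lambda_B}
\left[1-\frac{k_F}{\pi\Lambda_B}+O\!\left((k_F/\Lambda_B)^{3/2}\right)\right].
\label{E2u}
\end{equation}
The interaction energy per polaron now grows as $n_I^{1/3}$, so it cannot be described by a Landau parameter. The clouds are unscreened on the scale of the impurity spacing, and the correction has the form of the exchange energy of a Coulomb gas.

Finally, let the impurities occupy a Bravais lattice with sites $\bt$. All $y_i$ are equal, the variance vanishes, and (\ref{Main}) determines the pressure up to $\varepsilon$. In the zero-range limit (\ref{Dense}) is an equality, with no restriction on the filling $n_B/n_I$. Using $n_B=\dd P/\dd\mu$ we obtain the equation of state in parametric form,
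\begin{align}
\lambda c^2&=a^{-1}-\kappa+\sum_{\bt\ne0}\frac{\ee^{-\kappa t}}{t},\nonumber\\
n_B&=\frac{2\pi n_Ic^2}{\kappa}\sum_{\bt}\ee^{-\kappa t},\qquad
\mathcal E=-\kappa^2n_B-2\pi\lambda n_Ic^4 .
\label{Lattice}
\end{align}
For each real $a^{-1}$, the right-hand side of the first equation decreases with $\kappa$ and has a single zero $\kappa_0$. As $\kappa$ decreases from $\kappa_0$ to zero, $n_B$ increases from zero to infinity. The energy is thus a smooth function of $a^{-1}$ and $n_B>0$.

At small filling $\mathcal E\approx-\kappa_0^2n_B$, where $-\kappa_0^2$ is the bottom of the lowest band of a lattice of linear point scatterers \cite{Albeverio}. For a simple cubic lattice with spacing $\ell$ and $a^{-1}=0$, one has $\kappa_0\ell\approx1.946$ \cite{Beane}. At finite impurity density the energy is therefore finite even as $\lambda\to0$, because each impurity has only a limited number of bosons available. Equation (\ref{Lattice}) interpolates between this mechanism and the saturation by repulsion in (\ref{Expand}).

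The effective mass of the lattice is calculated in Appendix \ref{AppMass}. For cubic symmetry and in the same zero-range limit,
\begin{align}
m^*&=m_I+2\pi m_Bc^2\sum_{\bt}\left(\frac1\kappa-\frac t3\right)\ee^{-\kappa t}\nonumber\\
&=m_I+\frac43m_Bn_I(4\pi c)^2\sum_{\mathbf Q\ne0}\frac{Q^2}{(Q^2+\kappa^2)^3},
\label{meff}
\end{align}
where the second form follows by Poisson summation over the reciprocal lattice. For $\kappa\ell\ll1$ it has the structure of the heavy-impurity result of Ref.~\cite{VanLoon}, with the divergent amplitude $\sqrt{n_B}/|a^{-1}-a_0^{-1}|$ replaced by $c$. For $\kappa\ell\gg1$ it tends to $m_I+m_Bn_B/n_I$, since every boson then moves with an impurity. The mass is finite for all $a^{-1}$ and never exceeds this value.

\section{Conclusions and perspectives \label{Conclusions}}

We have bounded the GP energy of a Bose gas with a finite density of heavy resonant impurities from both sides. The structure factor determines the energy up to a short-range remainder and a term of known sign, which is bounded by the three-point correlation neglected in Ref.~\cite{VanLoon}. This gives the asymptotically exact energies (\ref{E1}) and (\ref{E2}), which are finite at the resonance, and the complete solution (\ref{Lattice}) and (\ref{meff}) for an impurity lattice.

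Several problems remain open. We have not treated the recoil of light impurities at fixed $a_{BB}$, nor quantum corrections to the GP functional. For a disordered gas with $n_I^{1/3}\sim\Lambda_B$ the two bounds no longer meet, and the effective mass has been obtained only for lattices. Finally, the bounds hold for each prescribed impurity distribution, but they do not say that a homogeneous one is the most favorable. Mobile impurities may instead form clusters or droplets \cite{Foster}. Applying (\ref{Main}) to competing distributions would be a way to locate such transitions.

\appendix

\section{Bounds on the pressure \label{AppBounds}}

Here we prove (\ref{Main}). The letter $C$ denotes constants that depend only on $v_0$ and $K$. We write $\Lg=\ln(1/\kappa R)$, and $r=|\bx-\br_i|$ near impurity $i$.

For $r\le R$ the function $u$ is decreasing, because $\sigma\ge0$, and it satisfies $(ru)''=Vru$. It is therefore bounded above and below by constants times $1/R$, and $\lambda$ is comparable to $g/R$. The cloud satisfies $0<w\le u+a^{-1}$ and $w\le C\ee^{-\kappa r}/(r+R)$. By (\ref{SC}),
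\begin{equation}
F=\phi_0+cZ,\qquad Z=\sum_jw(\bx-\br_j),\qquad \phi_0=2g\phi^3/\kappa^2>0 .
\end{equation}
The spatial mean of $Z$ is $\bar Z=4\pi n_I/\kappa^2$, which is at most $C\kappa$ and at most $\phi/c$. Define
\begin{equation}
h_i=\frac\phi c+a^{-1}-\kappa+y_i,\qquad \Lambda_i=\Lambda+s_i .
\end{equation}
Then $\langle h_i\rangle=\lambda c^2$, $|h_i|\le\Lambda_i$ and $\langle\Lambda_i^3\rangle\le C\Lambda^3$. It follows that $\lambda c^2\le C\Lambda$, and hence
\begin{equation}
g\phi^2\le CR\Lambda^3,\qquad
c^2R\Lambda^2+g\phi c^3+gc^4\kappa\le CR\Lambda^3/\lambda .
\label{Sizes}
\end{equation}
Distinguishing the cases $\kappa r_{ij}\ge1$ and $\kappa r_{ij}<1$, one also finds $1/r_{ij}\le2\Lambda_i$ for all $j\ne i$.

Set $L_i=\gamma/\Lambda_i$, with a constant $\gamma\le1/8$ to be fixed below. We call impurity $i$ regular if $R\le L_i$. The balls $r\le L_i$ around regular impurities are disjoint, and none of them meets the potential of another impurity. Around any impurity we write
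\begin{equation}
F=c\,(u+h_i+\zeta_i),\qquad
\zeta_i=\left[w-u-a^{-1}+\kappa\right]+\sum_{j\ne i}\left[w(\bx-\br_j)-Y(r_{ij})\right].
\end{equation}
The first bracket is the convolution of $\sigma$ with $Y-1/r+\kappa$, so it lies between $0$ and $\kappa^2(r+R)/2$. In a regular ball the sum only involves $Y$ at distances of at least $r_{ij}/2$, where $|\nabla Y|\le C\Lambda_i\ee^{-\kappa r_{ij}/4}/r_{ij}$. Thus
\begin{equation}
|\zeta_i|\le C\Lambda_i^2(r+R)\qquad\text{for regular $i$ and $r\le L_i$}.
\label{zeta}
\end{equation}
For an irregular impurity $\zeta_i\ge-s_i\ge-R\Lambda_i^2/\gamma$. In both cases $\int\sigma\zeta_i\ge-CR\Lambda_i^2$.

We first evaluate the trial energy. Let $\eta=F-\phi$, which has zero mean and obeys $(-\nabla^2+\kappa^2)\eta=4\pi c\,[\sum_j\sigma(\bx-\br_j)-n_I]$. Expanding (\ref{GP}) in $\eta$ and using $\kappa^2=3g\phi^2-\mu$ gives the identity
\begin{equation}
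\Omega_X[F]=\Vol\left(\frac g2\phi^4-\mu\phi^2\right)-4\pi N_Ic\phi
+\sum_i\int\left(4\pi c\sigma F+VF^2\right)
+\int\left(2g\phi\eta^3+\frac g2\eta^4\right),
\label{Up1}
\end{equation}
where $\sigma$ and $V$ are centered at $\br_i$. By (\ref{SC}) the first two terms add up to $-\Vol g\phi^4/2$. The integrand in the sum is
\begin{equation}
VF(F-cu)=-4\pi c^2\sigma(h_i+\zeta_i)+c^2V(h_i+\zeta_i)^2 .
\end{equation}
The last term, through which the three-point correlation enters the impurity-boson energy, is negative and can be dropped. The average of the sum is then at most $N_I(-4\pi\lambda c^4+Cc^2R\Lambda^2)$.

For the last integral in (\ref{Up1}) we use $\eta^3\le c^3Z^3$ and $\eta^4\le c^4(Z^4+\bar Z^4)$. If $i$ is the impurity nearest to $\bx$, then $|\bx-\br_j|\ge\max(r,r_{ij}/2)$ for $j\ne i$. Therefore $Z\le w(r)+Cs_i\ee^{-\kappa r/2}$. Since $\int w^3\le C\Lg$ and $\int w^4\le4\pi\lambda/g$,
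\begin{equation}
\int Z^3\le C\sum_i\left(\Lg+\frac{s_i^3}{\kappa^3}\right),\qquad
\int Z^4\le\sum_i\left[\frac{4\pi\lambda}{g}+C\left(s_i\Lg+\frac{s_i^4}{\kappa^3}\right)\right].
\end{equation}
Also $\Vol\bar Z^4\le CN_I\kappa$. By (\ref{Hyp}) and (\ref{Sizes}), the average of the last integral is at most $N_I(2\pi\lambda c^4+CR\Lambda^3\Lg/\lambda)$. Adding the contributions gives $\langle\Omega_X[F]\rangle\le\Vol(-P_0+\varepsilon)$, which is the left inequality in (\ref{Main}).

For the right inequality we correct $F$ inside each regular ball, using a truncated form of the inner solution of Ref.~\cite{YMG}. Let $R\le L\le L_i$ and $I(r)=\int_0^ru^4r'^2\dd r'$. Define $\chi=0$ for $r>L$, and
\begin{equation}
1+\chi(r)=u(r)\left[\frac1{u(L)}-\int_r^L\frac{I(r')}{I(L)}\frac{\dd r'}{r'^2u(r')^2}\right],
\qquad r\le L .
\end{equation}
Differentiation gives
\begin{equation}
(-\nabla^2+V)\chi=-V-u^3/I(L),\qquad r<L .
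\label{chi}
\end{equation}
For $r\ge R$ we have $(1/u)'=1/(r^2u^2)$, so that
\begin{equation}
\frac\chi u=\int_r^L\left[1-\frac{I(r')}{I(L)}\right]\frac{\dd r'}{r'^2u^2}.
\end{equation}
Hence $\chi$ and $\chi'$ vanish at $L$. In the ball $u$ is comparable to $1/(r+R)$ and $I(L)$ to $1/R$, so the bracket is at most $CR/r'$. For $r<R$ the ratio $\chi/u$ changes by at most $CR$. Altogether $|\chi|\le CuR\ln(\ee L/R)$.

Take $L=L_i$, and set $G=F+ch_i\chi$ in each regular ball and $G=F$ elsewhere. In a regular ball
\begin{equation}
\left|\frac{G}{cu}-1\right|\le C\Lambda_i\left[r+R\ln(\ee L_i/R)\right]\le C\gamma .
\label{Gu}
\end{equation}
The constants in (\ref{zeta}) and (\ref{Gu}) do not depend on $\gamma$, and we fix $\gamma$ such that $C\gamma\le1/2$. Then $G$ is positive everywhere. From $(-\nabla^2+\kappa^2)(F-\phi_0)=4\pi c\sum_j\sigma(\bx-\br_j)$ and (\ref{chi}), the function $W$ in (\ref{Barta}) is
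\begin{equation}
W=g\phi^2\left(3-\frac{2\phi}{G}\right)
+\frac cG\left[\frac{h_iu^3}{I(L_i)}-V\zeta_i-\kappa^2h_i\chi\right]
\label{Win}
\end{equation}
in a regular ball. The first term is at most $CR\Lambda^3$ by (\ref{Sizes}). The term with $V\zeta_i$ is at most $C\Lambda_i^2$ and vanishes for $r>R$. The term with $\chi$ is at most $CR\Lambda_i^3\Lg$. Using (\ref{Gu}) in the remaining term, and $r+R\le2\gamma/\Lambda_i$, we obtain
\begin{equation}
W_+\le\frac{|h_i|u^2}{I(L_i)}+\frac{CR\Lambda_i^2\Lg}{r+R}.
\end{equation}
Now $I(L_i)=\lambda/g+O(\Lambda_i\Lg)$, where the error comes from the tail $r>L_i$ and from replacing $u$ by $u+a^{-1}$. Thus $1/I(L_i)=g/\lambda+O(R^2\Lambda_i\Lg)$, and integration over the ball gives
\begin{equation}
\frac1{2g}\int_{r\le L_i}W_+^2\le\frac{2\pi h_i^2}{\lambda}+\frac{CR\Lambda_i^3\Lg^2}{\lambda}.
\label{Ball}
\end{equation}

Outside the regular balls the same calculation gives
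\begin{equation}
W\le g\phi^2\left(3-2\phi/F\right)+A,\qquad A=\sum_{j\ \rm irregular}|V(\bx-\br_j)| .
\end{equation}
At most $CRs_i$ other impurities lie within $2R$ of impurity $i$. An irregular impurity has $1/R<\Lambda_i/\gamma$, so it contributes at most $C(1/R+s_i)\le CR^2\Lambda_i^3$ to $\int A^2$. By (\ref{Sizes}) it contributes no more than this to $g\phi^2\int A$. After division by $g$, these terms have the size of the remainder in (\ref{Ball}).

For the remaining term we use, for $\tau>0$,
\begin{equation}
\left(3-2/\tau\right)_+^2\le1+4(\tau-1)+12(1-\tau)_+^3 .
\end{equation}
For $\tau\ge2/3$ this follows from the identity $(3-2/\tau)^2=4\tau-3+4(1-\tau)^3/\tau^2$. For $\tau<2/3$ the left side vanishes and the right side exceeds $1/9$. We set $\tau=F/\phi$ and integrate over the whole box. The linear term drops out, and $\phi-F\le c\bar Z$, so
\begin{equation}
\frac{g\phi^4}{2}\int\left(3-\frac{2\phi}F\right)_+^2
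\le\Vol\frac g2\phi^4+6\Vol g\phi c^3\bar Z^3
\le\Vol\frac g2\phi^4+CN_I\frac{R\Lambda^3}{\lambda}.
\end{equation}
Inserting these estimates in (\ref{Barta}), we find for every configuration
\begin{equation}
-\min_\Phi\Omega_X\le\Vol\frac g2\phi^4+\frac{2\pi}\lambda\sum_ih_i^2
+\frac{CR\Lg^2}{\lambda}\sum_i\Lambda_i^3 .
\end{equation}
Since $\langle h_i^2\rangle=\lambda^2c^4+\Var y$, averaging completes the proof of (\ref{Main}).

\section{Superfluid density of the impurity lattice \label{AppMass}}

Let $\mu=-\kappa^2$, and let $c>0$ be given by (\ref{Lattice}). The positive minimizer $\Phi$ of (\ref{GP}) is unique, because the functional is strictly convex in $\Phi^2$. It therefore has the period of the lattice. We take one cell as the box, measure lengths in units of the lattice spacing, and let $R\to0$.

We first show that $\Phi/(cZ)\to1$ uniformly. For any positive $G$, the GP equation for $f=\Phi/G$ reads $\nabla\cdot(G^2\nabla f)=G^2f\,(gG^2f^2-W)$. The maximum principle then gives
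\begin{equation}
\inf\frac{W}{gG^2}\le f^2\le\sup\frac{W}{gG^2}.
\label{MaxP}
\end{equation}
Choose $G=Z+h\chi$ with $L=R^{1/3}$, constructed with a decay constant $\kappa'\to\kappa$ in place of $\kappa$. Here $h$ is the right-hand side of the first equation in (\ref{Lattice}), evaluated at $\kappa'$. Outside the ball $W=\kappa'^2-\kappa^2$. Inside, the calculation that led to (\ref{Win}) gives
\begin{equation}
W=\kappa'^2-\kappa^2+\frac1G\left[\frac{hu^3}{I(L)}-V\zeta-\kappa'^2h\chi\right]
=\kappa'^2-\kappa^2+c^2gG^2\,[1+o(1)] .
\end{equation}
In the second step we used that $G/u\to1$ uniformly in the ball, that $gI(L)\to\lambda$, and that the last two terms in the bracket are smaller than the first by factors $O(R)$ and $O(L^2\Lg)$.

With $\kappa'=\kappa$, Eq.~(\ref{MaxP}) yields $f^2\le c^2[1+o(1)]$. With $\kappa'^2=\kappa^2+R^{1/4}$ it yields $f^2\ge c^2[1-o(1)]$, because $gG^2=O(R^{1/3})$ outside the ball. In both cases $G/Z\to1$ uniformly, which proves the claim. Consequently $\Phi$ is bounded below by a positive constant and above by a constant times $Z_0=\sum_{\bt}Y(\bx-\bt)$, and $\Phi\to cZ_0$ away from the sites.

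Next we bound $n_s$ from both sides. Denote cell averages by a bar. Any admissible $\Theta$ in (\ref{mass}) and any periodic divergence-free field $\mathbf J$ satisfy
\begin{equation}
2\overline{J_x}-\overline{|\mathbf J|^2/\Phi^2}\le n_s\le\overline{\Phi^2|\nabla\Theta|^2}.
\label{Dual}
\end{equation}
The left inequality follows from $\Phi^2|\nabla\Theta|^2\ge2\mathbf J\cdot\nabla\Theta-|\mathbf J|^2/\Phi^2$ and $\overline{\mathbf J\cdot\nabla\Theta}=\overline{J_x}$. We choose
\begin{equation}
Z_1=\sum_{\bt}t_xY(\bx-\bt),\qquad \Theta=\frac{Z_1}{Z_0},\qquad
\mathbf J=c^2Z_0^2\nabla\Theta=c^2(Z_0\nabla Z_1-Z_1\nabla Z_0).
\end{equation}
Then $\Theta-x$ and $\mathbf J$ are periodic. Away from the sites $Z_0$ and $Z_1$ solve the same Helmholtz equation, so $\nabla\cdot\mathbf J=0$ there. Near the origin $Z_1$ is smooth and odd, so that $\nabla\Theta=O(r)$ and $\mathbf J=O(1/r)$, and no flux enters the site.

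By dominated convergence both sides of (\ref{Dual}) tend to $\overline{J_x}=c^2\,\overline{Z_0^2|\nabla\Theta|^2}$. With $\int Y(\bx)Y(\bx-\bt)\,\dd\bx=2\pi\ee^{-\kappa t}/\kappa$ we obtain
\begin{equation}
n_s=n_Ic^2\sum_{\bt}t_x\int Y(\bx)\,\partial_xY(\bx-\bt)\,\dd\bx
=2\pi n_Ic^2\sum_{\bt\ne0}\frac{t_x^2}{t}\,\ee^{-\kappa t}.
\end{equation}
The same integral shows that $\overline{\Phi^2}$ tends to the density in (\ref{Lattice}), which confirms that equation independently. For cubic symmetry $t_x^2$ can be replaced by $t^2/3$, and (\ref{mass}) gives (\ref{meff}).

\section{Relation to the microscopic Hamiltonian \label{AppMicro}}

For completeness we give a standard argument that (\ref{GP}) describes (\ref{Ham}) as $g\to0$ at fixed $V$, $\mu$ and $n_I$. Rescaling $\Phi$ shows that $g\min\Omega_X$ and $g\Phi^2$ do not depend on $g$. The preceding results are therefore unaffected by taking this limit first.

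Let $V_{BB}$ be a Gaussian with integral $g$ and width $r_B$, and let $\hat H_B(X)$ be the first line of (\ref{Ham}). Since $\iint\rho V_{BB}\rho\le g\int\rho^2$, a coherent state shows that the lowest energy of $\hat H_B(X)$ is at most $\min\Omega_X$.

Conversely, $V_{BB}$ has a positive Fourier transform, and Onsager's inequality \cite{Onsager} gives for any density $\rho$
\begin{equation}
\sum_{k<l}V_{BB}(\bx_k-\bx_l)\ge\sum_k\left[(V_{BB}*\rho)(\bx_k)-\tfrac12V_{BB}(0)\right]
-\frac g2\int\rho^2 .
\end{equation}
Take for $\rho$ the GP density at chemical potential $\mu+\Delta$. Then $-\nabla^2+V_X+g\rho\ge\mu+\Delta$, and the last term equals $\min\Omega_X$ at $\mu+\Delta$. This value is thus a lower bound on $\hat H_B(X)$, provided that
\begin{equation}
\Delta\ge\tfrac12V_{BB}(0)+\max\left(g\rho-V_{BB}*\rho\right).
\end{equation}
By the maximum principle and elliptic regularity, $g\rho$ and its gradient are bounded independently of $g$. These bounds are uniform in the volume if the impurity potentials do not overlap. Hence $\Delta=O(g/r_B^3+r_B)$ suffices, and this vanishes for $r_B\propto g^{1/4}$.

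The kinetic energy of the impurities is positive and can be dropped in the lower bound. For the upper bound, place the impurities in disjoint wave packets of width $d$ around the points $X$, which is possible for either statistics. This adds $O(1/m_Id^2)+O(d/g)$ per impurity to the boson and kinetic energies. For $d\propto g^{1/3}$ the addition is $O(g^{-2/3})$, whereas $\min\Omega_X$ scales as $1/g$. In this limit (\ref{GP}) therefore gives the leading energy of a configuration even for finite $m_I$, with $a$ the scattering length on a fixed impurity. Conditions for the validity of the GP description of one heavy impurity at finite $a_{BB}$ are discussed in Ref.~\cite{YMG}.

\begin{thebibliography}{99}

\bibitem{Landau} L. D. Landau, Phys. Z. Sowjetunion \textbf{3}, 664 (1933).
\bibitem{Frohlich} H. Fr\"ohlich, Adv. Phys. \textbf{3}, 325 (1954).
\bibitem{LLP} T. D. Lee, F. E. Low, and D. Pines, Phys. Rev. \textbf{90}, 297 (1953).
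\bibitem{Lemmens} L. F. Lemmens, J. T. Devreese, and F. Brosens, Phys. Status Solidi B \textbf{82}, 439 (1977).
\bibitem{Casteels} W. Casteels, J. Tempere, and J. T. Devreese, Phys. Rev. A \textbf{84}, 063612 (2011).
\bibitem{Hu} M.-G. Hu \emph{et al.}, Phys. Rev. Lett. \textbf{117}, 055301 (2016).
\bibitem{Jorgensen} N. B. J{\o}rgensen \emph{et al.}, Phys. Rev. Lett. \textbf{117}, 055302 (2016).
\bibitem{Christensen} R. S. Christensen, J. Levinsen, and G. M. Bruun, Phys. Rev. Lett. \textbf{115}, 160401 (2015).
\bibitem{Shchadilova} Y. E. Shchadilova, R. Schmidt, F. Grusdt, and E. Demler, Phys. Rev. Lett. \textbf{117}, 113002 (2016).
\bibitem{VanLoon} S. Van Loon, W. Casteels, and J. Tempere, \emph{Ground state properties of interacting Bose polarons}, arXiv:1810.03933.
\bibitem{Straley} J. P. Straley and E. B. Kolomeisky, arXiv:cond-mat/0609706.
\bibitem{Drescher} M. Drescher, M. Salmhofer, and T. Enss, Phys. Rev. Research \textbf{2}, 032011 (2020).
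\bibitem{Schmidt} R. Schmidt and T. Enss, arXiv:2102.13616.
\bibitem{MYG} P. Massignan, N. Yegovtsev, and V. Gurarie, Phys. Rev. Lett. \textbf{126}, 123403 (2021).
\bibitem{YMG} N. Yegovtsev, P. Massignan, and V. Gurarie, Phys. Rev. A \textbf{106}, 033305 (2022).
\bibitem{YAMG} N. Yegovtsev, G. E. Astrakharchik, P. Massignan, and V. Gurarie, arXiv:2311.14313.
\bibitem{YG} N. Yegovtsev and V. Gurarie, arXiv:2305.14638.
\bibitem{Albus} A. P. Albus, S. A. Gardiner, F. Illuminati, and M. Wilkens, Phys. Rev. A \textbf{65}, 053607 (2002).
\bibitem{Viverit} L. Viverit and S. Giorgini, Phys. Rev. A \textbf{66}, 063604 (2002).
\bibitem{Levinsen} J. Levinsen, O. Bleu, and M. M. Parish, arXiv:2409.03406.
\bibitem{YuPethick} Z. Yu and C. J. Pethick, Phys. Rev. A \textbf{85}, 063616 (2012).
\bibitem{Panochko} G. Panochko and V. Pastukhov, arXiv:2109.14931.
\bibitem{Yu} Z.-Q. Yu, S. Zhang, and H. Zhai, arXiv:1101.2492.
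\bibitem{Bertaina} G. Bertaina, E. Fratini, S. Giorgini, and P. Pieri, Phys. Rev. Lett. \textbf{110}, 115303 (2013).
\bibitem{Foster} S. Foster, O. Bleu, J. Levinsen, and M. M. Parish, arXiv:2601.12777.
\bibitem{Cacciapuoti} C. Cacciapuoti, D. Finco, D. Noja, and A. Teta, arXiv:1511.06731.
\bibitem{Albeverio} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, and H. Holden, \emph{Solvable Models in Quantum Mechanics} (Springer, New York, 1988).
\bibitem{Cafiero} D. Cafiero, M. Correggi, and D. Fermi, arXiv:2603.21400.
\bibitem{Barta} J. Barta, C. R. Acad. Sci. Paris \textbf{204}, 472 (1937).
\bibitem{Leggett} A. J. Leggett, Phys. Rev. Lett. \textbf{25}, 1543 (1970); J. Stat. Phys. \textbf{93}, 927 (1998).
\bibitem{Beane} S. R. Beane, P. F. Bedaque, A. Parre\~no, and M. J. Savage, Phys. Lett. B \textbf{585}, 106 (2004).
\bibitem{Onsager} L. Onsager, J. Phys. Chem. \textbf{43}, 189 (1939).

\end{thebibliography}

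\end{document}
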